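\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hh}{\hat h}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ucal}{\mathcal{U}}

\title[A Counterexample to Elkies' Conjecture]{Modular Units and a Counterexample to Elkies' Conjecture on the Constant in Lang's Height Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elkies conjectured that the best constant in Lang's lower bound for the canonical height is $3071/10810800\approx 1/3520$. We disprove this over every number field, and over complex function fields of every positive genus. In particular, infinitely many elliptic curves over $\QQ$ have a non-torsion point with $\hh(P)<\frac1{3566}\log|\Delta|$.
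\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field or the function field of a complex curve. Let $E/K$ be an elliptic curve, non-constant in the second case, and let $P\in E(K)$ be a non-torsion point. Write $\delta(E)$ for the logarithm of the norm, respectively the degree, of the minimal discriminant of $E$. Lang \cite[page~92]{Lang1} conjectured that the canonical height $\hh(P)$ is at least a positive constant times $\delta(E)$. The best asymptotic constant is
\[
\Lambda(K):=\liminf_{\delta(E)\to\infty}\ \frac{\hh(P)}{\delta(E)},
\]
where the limit runs over all such pairs $(E,P)$, and $\hh$ is normalized as in \cite{Elkies} (see Section~\ref{SecHeights}).

Hindry and Silverman \cite{HS} proved that $\Lambda(K)>0$ for function fields, and deduced the same for number fields from Szpiro's conjecture. For function fields Elkies \cite[Section~1.3]{Elkies} announced a lower bound of about $1/25330$. Upper bounds come from examples. Elkies found a point of height $261/10010$ on a curve over $\CC(T)$ with $\delta=60$, which gives $\Lambda\le 1/2301.1\ldots$ by base change. Jain \cite{Jain} found one of height $2987/120120$ with $\delta=84$, which gives about $1/3378$. This is the best published upper bound that we know. Elkies conjectured that the correct value of the constant is
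\begin{equation}\label{conj}
\frac{3071}{10810800}=\frac1{3520.28\ldots}.
\end{equation}
The conjecture is not stated in \cite{Elkies}; we know it through the work of Jain \cite{JainPoster,Jain}. Over $\QQ$ it has to be read asymptotically, because individual curves with a smaller ratio are known \cite[Section~1.3]{Elkies}.

We show that~\eqref{conj} is not a lower bound, even asymptotically. Theorems~\ref{ThmFF} and~\ref{ThmNF} give
\begin{align*}
\Lambda(K)&\le\frac{3307}{11793600}=\frac1{3566.25\ldots}&&\text{for every number field $K$, including $\QQ$,}\\[2pt]
\Lambda(K)&\le\frac{109}{400400}=\frac1{3673.39\ldots}&&\text{for some function field $K$ of each genus $g\ge1$,}\\[2pt]
\Lambda(K)&\le\frac{43}{151200}=\frac1{3516.27\ldots}&&\text{for $K=\CC(T)$.}
\end{align*}
The first two bounds are smaller than~\eqref{conj}. The third improves Jain's bound and is within $0.12\%$ of~\eqref{conj}, but it does not decide the conjecture for $\CC(T)$. We do not determine $\Lambda(K)$ for any $K$.

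Like Elkies and Jain, we look for curves on the surface that classifies pairs $(E,\pm P)$. Our curves are fibers of three modular units, each involving the equation of $X_1(15)$. We bound the height along a fiber by the integral of a piecewise linear function, which we obtain from the divisor formula of van Hoeij and Smith \cite{vHS}. All computations can be checked by hand.

Section~\ref{SecPrelim} recalls heights and modular units. The three units are introduced in Section~\ref{SecUnits}. Section~\ref{SecBound} proves the height bound, and Section~\ref{SecFibers} applies it to one fiber of each unit. Section~\ref{SecLang} deduces the bounds for $\Lambda(K)$. The notation is collected in Appendix~\ref{SecNotation}.

\section{Preliminaries}\label{SecPrelim}

\subsection{Heights}\label{SecHeights}
Let $h_K$ be the logarithmic Weil height relative to $K$. For a function field this is the degree. We use
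\[
\hh(P)=\hh_K(P):=\lim_{n\to\infty}n^{-2}\,h_K\big(X(nP)\big),
\]
where $X$ is the first Weierstrass coordinate. Thus $\hh_L=[L:K]\,\hh_K$ for a finite extension $L/K$. If $K$ is a function field and $j(E)\notin\CC$, then $\hh(P)=0$ only for torsion points.

Let $L$ be a complex function field and let $E/L$ be semistable. Each place $v$ of $L$, normalized to have value group $\ZZ$, has a N\'eron function $\lambda_v$ on $E(\overline{L_v})-\{O\}$. We need the following facts, see \cite[Chapter~VI]{ATAEC} and \cite[Chapter~11]{Lang2}.
\begin{enumerate}
\item[(N1)] $\sum_v\lambda_v(R)=\frac12\hh_L(R)$ for $R\in E(L)-\{O\}$, and almost all terms vanish.
\item[(N2)] If $\Phi\in L(E)^*$ has divisor $\sum n_i(P_i)$, then $v(\Phi(R))-\sum n_i\lambda_v(R-P_i)$ does not depend on $R\in E(\overline{L_v})-\{P_i\}$.
\item[(N3)] Suppose that $R$ is not in the kernel of reduction at $v$. If the reduction is good, then $\lambda_v(R)=0$. If it is multiplicative, then $\lambda_v(R)=\frac12 v(1/j)\,B_2(t(R))$. Here $B_2$ is the periodic second Bernoulli function, and $t(R)=v(z)/v(q)\in\RR/\ZZ$ if $R$ corresponds to $z$ in Tate's uniformization $\overline{L_v}^{\,*}/q^{\ZZ}$.
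\end{enumerate}
The kernel of reduction is torsion-free, because the residue characteristic is $0$.

\subsection{Horizontal curves}\label{SecHor}
Let $j$ be transcendental, let $j_0=j/(j-1728)$, and consider
\[
\Ecal:\ Y^2=X^3-3j_0X-2j_0,
\]
which has invariant $j$. A pair $(E,\pm P)$ with $P$ not of order $1,2,3$ has a unique Tate normal form
\begin{equation}\label{Tate}
Y^2+(1-c)XY-bY=X^3-bX^2,\qquad P=(0,0).
\end{equation}
Applying this to the generic point of $\Ecal$ identifies $\QQ(j,X)$ with $\QQ(b,c)$, see \cite[Section~6.3]{vHS}.

A \emph{horizontal curve} $C$ is a closed point of the projective $X$-line over $\CC(j)$. Its residue field is the function field of a smooth complex curve, which we also call $C$. Put $d(C):=[\CC(C):\CC(j)]$. The points of exact order $k$ on $\Ecal$ give the horizontal curve $X_1(k)$. We will use these values of $d_k:=d(X_1(k))$:
\[
\begin{array}{c|ccccccccc}
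k&5&6&7&8&9&10&11&12&15\\ \hline
d_k&12&12&24&24&36&36&60&48&96
\end{array}
\]
If $C$ is none of the $X_1(k)$, then~\eqref{Tate} is an elliptic curve over $\CC(C)$ with a non-torsion point $P$, and its $j$-invariant has degree $d(C)$. We then call $C$ \emph{non-torsion} and write $\hh(C):=\hh_{\CC(C)}(P)>0$.

\begin{remark}\label{RemNonTors}
If $X_1(k)$ has genus at most $1$, then $k\le15$ and $d_k\le96$. So a horizontal curve of genus at most $1$ with $d(C)>96$ is non-torsion.
\end{remark}

\subsection{Modular units}\label{SecMU}
Write the division polynomials of $\Ecal$ as $\psi_n=\prod_{k\mid n}q_k$. For $k\ge3$, the factor $q_k\in\ZZ[j_0][X]$ has degree $d_k$ and constant leading coefficient, and it is the minimal polynomial of $X_1(k)$ up to that coefficient. With the notation of \cite{vHS}, let $F_3:=q_3^3/q_2^8$ and $F_k:=q_k/q_2^{2d_k/3}$ for $k\ge4$. By \cite[Section~6.3]{vHS}, the $n$th division polynomial of~\eqref{Tate} takes the value
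\begin{equation}\label{Pn}
F_3^{\lfloor n^2/3\rfloor}\prod_{3<k\mid n}F_k
\end{equation}
at $P$, and
\[
F_3=-b,\quad F_4=-c,\quad F_5=b-c,\quad F_6=b-c-c^2,\quad F_7=c^3-b^2+bc.
\]

A \emph{balanced unit} is a finite product $w=\prod_{k\ge4}F_k^{e_k}$ with $\sum e_kd_k=0$. Then $w=\prod q_k^{e_k}$, so $w$ is a rational function in $X$ of degree
\[
\deg w=\sum_{e_k>0}e_kd_k .
\]
Its \emph{order function} is
\begin{equation}\label{orderfunction}
v_w(t):=\sum_k e_k\sum_{i=1}^{\lfloor k/2\rfloor}n_i(k)\min\Big(t,\frac ik\Big),\qquad 0\le t\le\frac12 ,
\end{equation}
where $n_i(k)=\varphi(g)k/g$ with $g=\gcd(i,k)$ if $i<k/2$, and $n_{k/2}(k)=\varphi(k/2)$.

For a prime $p\ge5$, the curve $X_1(p)$ has $(p-1)/2$ cusps of width $1$ and $(p-1)/2$ cusps of width~$p$. We label the latter by $i=1,\ldots,(p-1)/2$ as in \cite{vHS}. The following is the case of \cite[Section~4]{vHS} that we need.

\begin{theorem}[van Hoeij and Smith]\label{vHS}
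Let $w$ be a balanced unit, and let $p$ be a prime larger than every $k$ occurring in $w$. On $X_1(p)$, the function $w$ has order $p\,v_w(i/p)$ at the cusp with label $i$, and it has no other zeros or poles.
\end{theorem}

Let $\Psi_k\in\ZZ[\sigma]$ be the minimal polynomial of $2\cos(2\pi/k)$. For a balanced unit $w$, put $\overline w(\sigma):=\prod\Psi_k(\sigma)^{e_k}$.

\begin{lemma}\label{LemNodal}
Suppose that the balanced unit $w$ is equal to a constant $a\in\CC^*$ on $X_1(m)$. Then $a=\overline w(2\cos(2\pi/m))$.
\end{lemma}

\begin{proof}
At $j_0=1$ the curve $\Ecal$ becomes a nodal cubic, with smooth locus $\CC^*$. At a point $\zeta\ne1$ of this group we have
\[
\psi_n=\alpha^{n^2-1}\,\frac{\zeta^{n/2}-\zeta^{-n/2}}{\zeta^{1/2}-\zeta^{-1/2}}
\]
for some $\alpha\neq0$ independent of $n$. Hence $q_k=\alpha^{2d_k}\Psi_k(\zeta+\zeta^{-1})$ for $k\ge3$, and $w$ specializes to $\overline w(\zeta+\zeta^{-1})$. The point $\zeta=e^{2\pi i/m}$ lies in the closure of $X_1(m)$, and $w$ is regular there because $q_m$ does not occur in $w$.
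\end{proof}

\section{Three modular units}\label{SecUnits}

We use the coordinates of Sutherland \cite{Sutherland}, in the form given in \cite[Section~2.1]{DvH}. Let
\[
x:=\frac{F_7}{F_8},\qquad y:=\frac{F_5F_8}{F_9},\qquad u:=x-y,
\]
and define
\begin{align*}
G&:=(x^2+x+1)(y-1)-xy^2\ =\ ux^2-u(u+1)x-(u+1),\\
H&:=xy(x-y)+y-1\ =\ G+x(u+1).
\end{align*}
These are the known equations for $X_1(15)$ and $X_1(11)$. We need their exact factorizations.

\begin{lemma}\label{LemIdentities}
We have
\[
u=\frac{F_6F_{12}}{F_8F_9},\qquad u+1=\frac{F_7F_{10}}{F_8F_9},\qquad H=\frac{F_6F_7F_{11}}{F_8F_9^2},\qquad G=\frac{F_7F_{15}}{F_8^2F_9^2}.
\]
\end{lemma}

\begin{proof}
The recursion for division polynomials \cite[Exercise~3.7]{AEC}, applied to~\eqref{Pn}, gives
\begin{gather*}
F_8=F_3F_6-F_5^2,\qquad F_9=F_4^3F_6-F_5^3,\qquad F_{10}=F_4^2F_7-F_3F_6^2,\\
F_{11}=F_5^3F_7-F_3F_4F_6^3,\qquad F_{12}=F_5^2F_8-F_7^2,\qquad F_5F_{15}=F_7^3F_9-F_4^3F_6F_8^3 .
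\end{gather*}
Substitute $b=rs(r-1)$ and $c=s(r-1)$. Then
\begin{align*}
F_5&=s(r-1)^2, & F_6&=s(r-1)^2(1-s),\\
F_7&=s^2(r-1)^3(s-r), & F_8&=s^2(r-1)^3(rs-2r+1),\\
F_9&=s^3(r-1)^5(s^2-s-r+1), & F_{10}&=s^3(r-1)^5(rs^2-3rs+r+s^2).
\end{align*}
From these one reads off $F_9-F_6F_8=F_{10}$ and
\begin{equation}\label{xy}
x-1=\frac{F_5F_6}{F_8},\qquad y-1=\frac{F_6F_7}{F_9},\qquad xy-1=\frac{F_4F_6^2}{F_9}.
\end{equation}
This proves the formula for $u+1=x-(y-1)$. It also shows that $F_5^2/F_7=y(x-1)/(y-1)$. Therefore
\begin{align*}
F_{12}&=F_7^2\left(\frac{y(x-1)}{x(y-1)}-1\right)=\frac{F_7^2\,u}{x(y-1)},\\
F_{11}&=F_5^2F_9\,xy-(F_8+F_5^2)F_9(xy-1)=F_8F_9\left(\frac{xy(x-1)}{y-1}-(xy-1)\right)=\frac{F_8F_9\,H}{y-1},\\
F_5F_{15}&=F_8^3\,(x^3F_9-F_9-F_5^3)=F_8^3F_9\left(x^3-1-\frac{xy^2(x-1)}{y-1}\right)=\frac{F_8^3F_9\,(x-1)\,G}{y-1}.
\end{align*}
The other three formulas now follow from~\eqref{xy}.
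\end{proof}

Let $\Ucal$ be the open part of the $(b,c)$-plane where~\eqref{Tate} is smooth and the order of $P$ is not one of $4,\ldots,10,12$. The functions $x,y,xy-1,u,u+1$ are invertible on $\Ucal$. By~\eqref{xy},
\[
r=1-\frac{(x-1)(y-1)}{x(xy-1)}\qquad\text{and}\qquad s=1-\frac{y-1}{xy},
\]
so $(x,u)$ identifies $\Ucal$ with an open subset of the plane, over $\QQ$. The horizontal curves other than $X_1(1),\ldots,X_1(10),X_1(12)$ are the irreducible curves in $\Ucal$ on which $j$ is not constant.

By Lemma~\ref{LemIdentities} we have balanced units
\begin{align*}
w_0&:=\frac{G^2}{x^2u^3(u+1)}=\frac{F_8^2F_{15}^2}{F_6^3F_7F_{10}F_{12}^3}, &\deg w_0&=240,\\[2pt]
w_1&:=\frac{G^4}{x^2u^3(u+1)^3}=\frac{F_{15}^4}{F_6^3F_7F_9^2F_{10}^3F_{12}^3}, &\deg w_1&=384,\\[2pt]
w_2&:=\frac{GH}{x^2u(u+1)}=\frac{F_8F_{11}F_{15}}{F_7F_9^2F_{10}F_{12}}, &\deg w_2&=180.
\end{align*}
Table~\ref{TabValues} lists the numbers $\overline w(2\cos(2\pi/m))$ from Lemma~\ref{LemNodal}. For $m=5,8,9$ it is quickest to use $x$ and $y$. Indeed $(x,y)=(1,0)$ on $X_1(5)$, and $(x,y)=(\infty,0)$ on $X_1(8)$, while $y=\infty$ and $x\ne0,\infty$ on $X_1(9)$. All three units have poles along $X_1(10)$ and $X_1(12)$.

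\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|ccccccccc|}
\hline
$m$&1&2&3&4&5&6&7&8&9\\ \hline
$w_0$&$4/7$&$4/135$&$25/64$&$4/27$&$9/2$&$\infty$&$\infty$&$0$&$1$\\
$w_1$&$1/63$&$1/3375$&$625/576$&$1/27$&$81/8$&$\infty$&$\infty$&$1$&$\infty$\\
$w_2$&$22/63$&$2/5$&$5/18$&$2/3$&$3/2$&$-1/2$&$\infty$&$0$&$\infty$\\ \hline
\end{tabular}
\vspace{.05in}
\caption{The values $\overline w(2\cos(2\pi/m))$}
\label{TabValues}
\end{table}

Table~\ref{TabOrders} gives the order functions~\eqref{orderfunction}. They vanish at $0$ and $1/2$, and their corners are among the listed fractions.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|rrrrrrrrrrrrr|}
\hline
$t$&$\frac1{15}$&$\frac1{12}$&$\frac1{11}$&$\frac1{10}$&$\frac19$&$\frac18$&$\frac2{15}$&$\frac17$&$\frac16$&$\frac2{11}$&$\frac15$&$\frac29$&$\frac14$\\ \hline
$w_0$&$2$&$-4$&$-3$&$-2$&$0$&$2$&$4$&$0$&$-3$&$-3$&$0$&$0$&$0$\\
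$w_1$&$8$&$-4$&$-5$&$-6$&$-4$&$0$&$4$&$0$&$-3$&$-3$&$0$&$-2$&$0$\\
$w_2$&$2$&$-1$&$-1$&$-2$&$-2$&$0$&$1$&$0$&$0$&$1$&$0$&$-2$&$0$\\ \hline\hline
$t$&$\frac4{15}$&$\frac3{11}$&$\frac27$&$\frac3{10}$&$\frac13$&$\frac4{11}$&$\frac38$&$\frac25$&$\frac5{12}$&$\frac37$&$\frac49$&$\frac5{11}$&$\frac7{15}$\\ \hline
$w_0$&$4$&$2$&$0$&$-1$&$0$&$2$&$2$&$0$&$-5$&$-2$&$0$&$2$&$6$\\
$w_1$&$8$&$4$&$0$&$-3$&$0$&$0$&$0$&$0$&$-5$&$-2$&$0$&$4$&$12$\\
$w_2$&$3$&$2$&$0$&$-1$&$0$&$3$&$2$&$0$&$-3$&$-2$&$-2$&$0$&$2$\\ \hline
\end{tabular}
\vspace{.05in}
\caption{$v_w(t)$ multiplied by the denominator of $t$}
\label{TabOrders}
\end{table}

Put $v_w^+:=\max(0,v_w)$ and
\[
A(w):=2\int_0^{1/2}v_w^+(t)\,{\rm d}t .
\]

\begin{lemma}\label{LemAreas}
We have $A(w_0)=\dfrac{43}{630}$, \ $A(w_1)=\dfrac{179}{1638}$, and $A(w_2)=\dfrac{981}{20020}$.
\end{lemma}

\begin{proof}
The only sign change between adjacent columns of Table~\ref{TabOrders} lies in $(1/15,1/12)$. It is at $1/14$ for $w_0$, and at $1/13$ for $w_1$ and $w_2$. In each sum below there is one term for each interval on which the function is positive.

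The function $v_{w_0}$ is positive on $(0,\frac1{14})$, $(\frac19,\frac17)$, $(\frac14,\frac27)$, $(\frac13,\frac25)$, $(\frac49,\frac12)$, and
\[
A(w_0)=\frac1{105}+\frac{13}{1260}+\frac1{105}+\frac1{60}+\frac1{45}=\frac{43}{630}.
\]
The function $v_{w_1}$ is positive on $(0,\frac1{13})$, $(\frac18,\frac17)$, $(\frac14,\frac27)$, $(\frac49,\frac12)$, and
\[
A(w_1)=\frac8{195}+\frac1{210}+\frac2{105}+\frac2{45}=\frac{179}{1638}.
\]
The function $v_{w_2}$ is positive on $(0,\frac1{13})$, $(\frac18,\frac17)$, $(\frac16,\frac15)$, $(\frac14,\frac27)$, $(\frac13,\frac25)$, $(\frac5{11},\frac12)$, and
\[
A(w_2)=\frac2{195}+\frac1{840}+\frac1{330}+\frac{37}{4620}+\frac9{440}+\frac1{165}=\frac{981}{20020}.\qedhere
\]
\end{proof}

\section{The height along a fiber of a modular unit}\label{SecBound}

The next proposition is a function field form of the elliptic Mahler formula \cite{EF,PST}, with the local integral expressed through the cusps of $X_1(p)$.

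\begin{proposition}\label{PropHeight}
Let $w\neq1$ be a balanced unit, let $a\in\CC^*$, and put $\Phi:=w^{-1}-a^{-1}$. Let $\beta:[0,1/2]\to\RR$ be continuous. Suppose that for all large primes $p$ and all $i$, the order of $\Phi$ at the cusp of $X_1(p)$ with label $i$ is at least $p\,\beta(i/p)$. If $w=a$ on a non-torsion horizontal curve $C$, then
\[
\hh(C)\le-2\int_0^{1/2}\beta(t)\,{\rm d}t .
\]
In particular, $\hh(C)\le A(w)$.
\end{proposition}

\begin{proof}
View $\Phi$ as a function on $\Ecal$, with divisor $\sum n_i(P_i)$. Choose a finite extension $L/\CC(j)$, of degree $\ell$, such that $\Ecal$ is semistable over $L$ and $\Ecal(L)$ contains the $P_i$ and one further point $R_0$. By (N2) there are constants $\gamma_v$ with
\begin{equation}\label{local}
v(\Phi(R))=\gamma_v+\sum_in_i\lambda_v(R-P_i).
\end{equation}
Take $R=R_0$ and sum over $v$. The left side sums to $0$. Since $\hh_L$ is a quadratic form, and since $\sum n_i=0$ and $\sum n_iP_i=O$, fact (N1) gives
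\[
-\sum_v\gamma_v=\frac12\sum_in_i\,\hh_L(R_0-P_i)=\frac12\sum_in_i\,\hh_L(P_i).
\]
The poles of $\Phi$ are torsion points, so no term on the right is negative. The curve $C$ accounts for $2d(C)$ zeros of $\Phi$, and each of them has height $\ell\,\hh(C)/d(C)$. Hence
\begin{equation}\label{global}
\ell\,\hh(C)\le-\sum_v\gamma_v .
\end{equation}

Fix $v$. For each $i$, there is at most one torsion point $R$ such that $R-P_i$ is in the kernel of reduction. So if $p$ is a large prime, then (N3) applies to every term of~\eqref{local} for all $R$ of order $p$.

If $v(j)\ge0$, then the reduction is good and $\gamma_v=v(\Phi(R))$ for such $R$. By Theorem~\ref{vHS}, $\Phi$ is regular on $X_1(p)$ outside the cusps. Thus $\gamma_v\ge0$.

Now let $\nu_v:=v(1/j)>0$, and average~\eqref{local} over the $p^2-1$ points $R$ of order $p$. As $p\to\infty$ the $t(R)$ equidistribute in $\RR/\ZZ$, and $B_2$ has mean $0$. So the right side tends to $\gamma_v$. The pairs $\pm R$ correspond to the embeddings of $\CC(X_1(p))$ into $\overline{L_v}$ over $\CC(j)$, and the number of embeddings that belong to a cusp is its width. So the average of the left side is $2\nu_v/(p^2-1)$ times the sum of the orders of $\Phi$ at all cusps. At the cusps of width $1$ these orders are at least $0$. Therefore
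\[
\gamma_v\ \ge\ \lim_{p\to\infty}\frac{2\nu_v}{p^2-1}\sum_{0<i<p/2}p\,\beta\Big(\frac ip\Big)\ =\ 2\nu_v\int_0^{1/2}\beta(t)\,{\rm d}t .
\]
The $\nu_v$ add up to $\ell$, so~\eqref{global} gives the first claim. By Theorem~\ref{vHS} one can always take $\beta=-v_w^+$, and this gives the second.
\end{proof}

\begin{example}
The unit $x=F_7/F_8$ has degree $24$, and $A(x)=11/420$ by \cite[Section~5]{vHS}. This number is also the smallest positive height on an elliptic surface with $\delta=24$, see \cite[Theorem~2]{Elkies}.
\end{example}

\section{Three fibers of genus at most one}\label{SecFibers}

For $a\in\CC^*$, the function $w-a$ has $\deg w$ zeros on the $X$-line, counted with degree and multiplicity. Lemma~\ref{LemNodal} and Table~\ref{TabValues} control the zeros that do not lie in $\Ucal$. In each case below we show that the scheme $\{w=a\}\subset\Ucal$ is open in an integral curve. The remaining zeros then form a single horizontal curve, with multiplicity one.

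\subsection{A fiber of $w_0$}

\begin{lemma}\label{LemC0}
The equation $w_0=-225/64$ defines a non-torsion horizontal curve $C_0$ of genus $0$ with $d(C_0)=240$ and $\hh(C_0)\le43/630$.
\end{lemma}

\begin{proof}
Let $\kappa:=15i/8$, where $i^2=-1$, and put $z:=G/(\kappa xu^2)$. The equation $w_0=\kappa^2$ says $z^2u=u+1$, that is, $u=1/(z^2-1)$. The relation $G=\kappa zxu^2$ then becomes
\[
(z^2-1)\,x^2-z(z+\kappa)\,x-z^2(z^2-1)=0 .
\]
The discriminant with respect to $x$ is $z^2$ times
\[
(z+\kappa)^2+4(z^2-1)^2=2\Big(z-\frac i4\Big)^2\Big(2z^2+iz-\frac{31}8\Big).
\]
The last factor has distinct roots, so the curve is integral of genus $0$. Since $-225/64$ does not occur in Table~\ref{TabValues}, we have $d(C_0)=\deg w_0=240$. Now apply Remark~\ref{RemNonTors}, Proposition~\ref{PropHeight}, and Lemma~\ref{LemAreas}.
\end{proof}

\subsection{A fiber of $w_1$}
Let $D\subset\PP^3$ be the intersection of the two quadrics with affine equations
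\begin{equation}\label{quadrics}
z=\eta^2-\theta^2-\theta,\qquad z^2=1+\eta\theta .
\end{equation}

\begin{lemma}\label{LemRank}
The curve $D$ is smooth of genus $1$, and $D(\QQ)$ is infinite.
\end{lemma}

\begin{proof}
Let $M_1,M_2$ be the Hessian matrices of the forms $\eta^2-\theta^2-\theta\omega-z\omega$ and $z^2-\omega^2-\eta\theta$. Then
\[
\det(TM_1+M_2)=4T^4-4T^3+17T^2+4 .
\]
This quartic has discriminant $2^{13}\cdot1721$. So $D$ is a smooth curve of genus $1$ with good reduction at~$3$. It contains the points
\[
(\eta,\theta,z)=(-1,0,1)\qquad\text{and}\qquad(\eta,\theta,z)=\Big(\frac12,-\frac32,-\frac12\Big),
\]
which are congruent modulo $3$. Their difference is a non-zero point in the kernel of reduction of the Jacobian at $3$. That kernel is torsion-free \cite[Chapter~IV, Theorem~6.1]{AEC}.
\end{proof}

\begin{lemma}\label{LemC1}
The equation $w_1=1$ defines in $\Ucal$ a non-torsion horizontal curve $C_1$ that is birational over $\QQ$ to $D$. It has $d(C_1)=360$ and $\hh(C_1)\le3307/32760$.
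\end{lemma}

\begin{proof}
On $\{w_1=1\}\subset\Ucal$ the function $G$ is invertible. Put
\[
\eta:=\frac{G}{u(u+1)},\qquad\theta:=\frac{u+1}{G},\qquad z:=\frac{G^2}{xu^2(u+1)} .
\]
Then
\begin{equation}\label{param}
u=\frac1{\eta\theta}\qquad\text{and}\qquad x=\frac{(u+1)\eta^2}{z}.
\end{equation}
The equation $w_1=1$ says $z^2u=u+1$, which is the second equation in~\eqref{quadrics}. Given this equation we have $x=z\eta/\theta$, and
\[
ux^2-u(u+1)x-(u+1)=(u+1)\,\frac{\eta^2-z-\theta^2}{\theta^2}.
\]
So the relation $G=(u+1)/\theta$ is the first equation in~\eqref{quadrics}. These steps can be reversed, and thus~\eqref{param} identifies $\{w_1=1\}$ with an open subscheme of $D$.

By Table~\ref{TabValues}, the only possible zero of $w_1-1$ outside $\Ucal$ is $X_1(8)$. With $\epsilon:=1/x$ we have
\begin{equation}\label{expansion}
w_1=\frac{\big((1+\epsilon+\epsilon^2)(1-y)+\epsilon y^2\big)^4}{(1-\epsilon y)^3\,(1+\epsilon-\epsilon y)^3}=1+\epsilon-4y+\cdots,
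\end{equation}
where the dots are terms of degree at least $2$ in $\epsilon$ and $y$. Both $\epsilon$ and $y$ have a simple zero along $X_1(8)$, and $\epsilon-4y=\epsilon(1-4xy)$. The balanced unit $xy=F_5F_7/F_9$ is not the constant $1/4$ on $X_1(8)$, by Lemma~\ref{LemNodal}, because $\overline{xy}(\sqrt2)=(1+\sqrt2)/(1-\sqrt2)$. So $w_1-1$ has a simple zero along $X_1(8)$, and
\[
d(C_1)=384-24=360 .
\]
By Remark~\ref{RemNonTors}, the curve $C_1$ is non-torsion.

We now improve the choice $\beta=-v_{w_1}^+$ on the interval $[1/3,2/5]$, where $v_{w_1}$ vanishes. On this interval $v_\epsilon$ and $v_y$ are linear apart from a corner at $3/8$. By~\eqref{orderfunction}, their values at $1/3,\,3/8,\,2/5$ are
\[
v_\epsilon:\ 0,\ \tfrac18,\ 0\qquad\text{and}\qquad v_y:\ 0,\ \tfrac14,\ \tfrac15 .
\]
So $v_y\ge v_\epsilon>0$ in the interior. If $1/3<i/p<2/5$, then Theorem~\ref{vHS} and~\eqref{expansion} show that $w_1^{-1}-1$ has order at least $p\,v_\epsilon(i/p)$ at the cusp with label $i$. We may therefore take $\beta=v_\epsilon$ on $[1/3,2/5]$ and $\beta=-v_{w_1}^+$ elsewhere. Proposition~\ref{PropHeight} gives
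\[
\hh(C_1)\le A(w_1)-\frac18\Big(\frac25-\frac13\Big)=\frac{179}{1638}-\frac1{120}=\frac{3307}{32760}.\qedhere
\]
\end{proof}

\begin{remark}
The choice of fiber matters. The quotient $A(w_1)/\deg w_1=1/3513.9\ldots$ is slightly larger than~\eqref{conj}. In the fiber $w_1=1$, the degree drops by $6.25\%$ while the bound for the height drops by more than $7.6\%$.
\end{remark}

\subsection{A fiber of $w_2$}
Let
\[
f(\xi):=2\xi-5+\frac{4\xi}{\xi^2+1}+\frac1{(\xi^2+1)^2},\qquad\text{so that}\qquad f'(\xi)=\frac{2\,(\xi^6+\xi^4+3\xi^2-2\xi+3)}{(\xi^2+1)^3}.
\]
Modulo $3$, the sextic factors into irreducibles as $\xi(\xi-1)(\xi^4+\xi^3+2\xi^2+2\xi+2)$. So it has a root $\xi_0$ of degree at least $4$ over $\QQ$. Put $a:=f(\xi_0)$. Then $\xi_0$ is a multiple root of the quintic polynomial $(\xi^2+1)^2(f(\xi)-a)$. A multiple root of a quintic over $\QQ$ has degree at most $2$, so $a\notin\QQ$.

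\begin{lemma}\label{LemC2}
The equation $w_2=a$ defines a non-torsion horizontal curve $C_2$ of genus at most $1$ with $d(C_2)=180$ and $\hh(C_2)\le981/20020$.
\end{lemma}

\begin{proof}
We work on the open set $xu(u+1)\neq0$, which contains $\Ucal$. Put
\[
\rho:=\frac u{u+1}\qquad\text{and}\qquad\tau:=\frac G{x(u+1)}=\rho x-u-\frac1x .
\]
Since $H=x(u+1)(\tau+1)$, we have $w_2=\tau(\tau+1)/\rho$. So the fiber is the curve
\[
\rho x^2-(u+\tau)x-1=0,\qquad\text{where}\quad\rho=\frac{\tau(\tau+1)}a\quad\text{and}\quad u=\frac\rho{1-\rho},
\]
over the part of the $\tau$-line where $\rho\ne0,1$. Its discriminant with respect to $x$ is
\[
\frac{\tau\,Q(\tau)}{a\,(a-\tau^2-\tau)^2},\qquad\text{where}\quad Q(\tau):=a\tau(a+1-\tau^2)^2+4(\tau+1)(a-\tau^2-\tau)^2 .
\]
This is not a square, because $Q(0)\neq0$. So the fiber is integral, with function field $\CC\big(\tau,\sqrt{\tau Q(\tau)}\,\big)$.

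Next, use $(x,\rho)$ as coordinates on the surface. Along the curve $(x,\rho)=(\xi,-\xi^{-2})$ we have $\partial\tau/\partial x=\rho+x^{-2}=0$, and hence $\partial w_2/\partial x=0$. On this curve $u=-1/(\xi^2+1)$ and
\[
w_2=\frac{(2\xi^2-\xi+2)(\xi^3-2\xi^2+2\xi-2)}{(\xi^2+1)^2}=f(\xi).
\]
Since $f'(\xi_0)=0$, the derivative $\partial w_2/\partial\rho$ also vanishes at the point with $\xi=\xi_0$. So the fiber is singular there, and $\tau Q(\tau)$ has a multiple root. As $\tau Q(\tau)$ has degree at most $6$, the genus is at most~$1$.

The irrational number $a$ does not occur in Table~\ref{TabValues}, so $d(C_2)=\deg w_2=180$. The rest follows from Remark~\ref{RemNonTors}, Proposition~\ref{PropHeight}, and Lemma~\ref{LemAreas}.
\end{proof}

\section{Bounds for the constant $\Lambda(K)$}\label{SecLang}

\subsection{Function fields}
Let $C$ be a non-torsion horizontal curve and let $B\to C$ have degree $n$. Pulling back~\eqref{Tate} gives a pair $(E,P)$ over $\CC(B)$ with
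\[
\hh(P)=n\,\hh(C)\qquad\text{and}\qquad\delta(E)\ge\deg j=n\,d(C).
\]
So $\Lambda(\CC(B))\le\hh(C)/d(C)$ whenever $B$ has maps of arbitrarily large degree to $C$.

\begin{theorem}\label{ThmFF}
Every complex function field $K$ has $\Lambda(K)\le43/151200$. For every $g\ge1$ there is a complex function field $K$ of genus $g$ with
\[
\Lambda(K)\le\frac{109}{400400}<\frac{3071}{10810800}.
\]
\end{theorem}

\begin{proof}
A curve of genus at most $1$ has self-maps of arbitrarily large degree. Every curve covers $C_0\cong\PP^1$, so Lemma~\ref{LemC0} gives the first claim. For each $g\ge1$ there is a curve of genus $g$ that covers $C_2$, for example a suitable double cover. The second claim follows from Lemma~\ref{LemC2}, since $981/(20020\cdot180)=109/400400$.
\end{proof}

\subsection{Number fields}

\begin{lemma}\label{LemSpecialize}
Let $B$ be a curve of genus $1$ over a number field $K$, with $B(K)$ infinite. Let $E/K(B)$ be an elliptic curve whose $j$-invariant has degree $d>0$, and let $P\in E(K(B))$ be a non-torsion point. Then $\Lambda(K)\le\hh(P)/d$.
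\end{lemma}

\begin{proof}
Let $h_B$ be a Weil height on $B$, relative to $K$, for a divisor of degree $1$. Let $S$ run through infinitely many points of $B(K)$, so that $h_B(S)\to\infty$. Silverman's specialization theorem \cite[Chapter~III, Theorem~11.1]{ATAEC} and the functoriality of heights give
\[
\frac{\hh(P_S)}{h_B(S)}\to\hh(P)>0\qquad\text{and}\qquad\frac{h_K(j(S))}{h_B(S)}\to d .
\]
In particular, $P_S$ is non-torsion for almost all $S$. Since $B$ has genus $1$, Siegel's theorem \cite[Chapter~IX, Theorem~3.1]{AEC}, applied to the poles of $j$, shows that
\[
\log\max\big(1,|j(S)|_v\big)=o(h_B(S))
\]
at each archimedean place $v$. So the logarithm of the norm of the denominator ideal of $j(S)$ is $(d+o(1))\,h_B(S)$. This ideal divides the minimal discriminant of $E_S$. Hence $\delta(E_S)\ge(d+o(1))\,h_B(S)$.
\end{proof}

\begin{theorem}\label{ThmNF}
Every number field $K$ has
\[
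\Lambda(K)\le\frac{3307}{11793600}<\frac1{3566}<\frac{3071}{10810800}.
\]
Moreover, $\Lambda(K)\le109/400400$ for every number field $K$ that contains a certain fixed number field.
\end{theorem}

\begin{proof}
By Lemmas~\ref{LemRank} and~\ref{LemC1}, we can apply Lemma~\ref{LemSpecialize} to $B=D$ over any $K$, with $d=360$ and $\hh(P)\le3307/32760$. This proves the first claim. The curve $C_2$ is defined over $\overline\QQ$. Choose a curve $B$ of genus $1$ with a non-constant map to $C_2$, and a number field over which this map is defined and $B$ has infinitely many points. Then Lemmas~\ref{LemC2} and~\ref{LemSpecialize} give the second claim.
\end{proof}

\begin{remark}
Our counterexamples lie on the two curves $C_1$ and $C_2$. They do not contradict the weaker statement that~\eqref{conj} is the right constant for pairs $(E,P)$ outside a finite union of curves in the $(b,c)$-plane.
\end{remark}

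\appendix

\section{Notation}\label{SecNotation}

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Symbol}&\textbf{Meaning}&\textbf{Section}\\ \hline
$\delta(E)$&size of the minimal discriminant&1\\ \hline
$\Lambda(K)$&$\liminf\hh(P)/\delta(E)$ over $K$&1\\ \hline
$d(C)$, $\hh(C)$&degree of $j$ and height of $P$ on a horizontal curve $C$&\ref{SecHor}\\ \hline
$F_k$, $d_k$&equation and degree of $X_1(k)$&\ref{SecHor}, \ref{SecMU}\\ \hline
$v_w(t)$&order function of a balanced unit $w$&\ref{SecMU}\\ \hline
$\overline w$&restriction of $w$ to the nodal cubic&\ref{SecMU}\\ \hline
$x,y,u$&$F_7/F_8$, \ $F_5F_8/F_9$, \ $x-y$&\ref{SecUnits}\\ \hline
$G$, $H$&plane equations for $X_1(15)$ and $X_1(11)$&\ref{SecUnits}\\ \hline
$A(w)$&$2\int_0^{1/2}\max(0,v_w(t))\,{\rm d}t$&\ref{SecUnits}\\ \hline
$C_0,C_1,C_2$&the chosen fibers of $w_0,w_1,w_2$&\ref{SecFibers}\\ \hline
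\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{DvH} M.~Derickx and M.~van Hoeij. Gonality of the modular curve $X_1(N)$. \emph{J. Algebra} 417 (2014), 52--71.

\bibitem{Elkies} N.~D. Elkies. Points of low height on elliptic curves and surfaces I: Elliptic surfaces over $\PP^1$ with small $d$. In \emph{Algorithmic Number Theory}, Lecture Notes in Comput. Sci. 4076, Springer, 2006, 287--301.

\bibitem{EF} G.~R. Everest and B.~n\'i Fhlath\'uin. The elliptic Mahler measure. \emph{Math. Proc. Cambridge Philos. Soc.} 120 (1996), 13--25.

\bibitem{HS} M.~Hindry and J.~H. Silverman. The canonical height and integral points on elliptic curves. \emph{Invent. Math.} 93 (1988), 419--450.

\bibitem{vHS} M.~van Hoeij and H.~Smith. A divisor formula and a bound on the $\QQ$-gonality of the modular curve $X_1(N)$. arXiv preprint, 2020.

\bibitem{JainPoster} S.~Jain. Minimal heights and regulators for elliptic surfaces. Poster and abstract, ANTS VIII, 2008.

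\bibitem{Jain} S.~Jain. A new record for the canonical height on an elliptic curve over $\CC(t)$. \emph{New York J. Math.} 16 (2010), 525--537.

\bibitem{Lang1} S.~Lang. \emph{Elliptic Curves: Diophantine Analysis}. Springer, 1978.

\bibitem{Lang2} S.~Lang. \emph{Fundamentals of Diophantine Geometry}. Springer, 1983.

\bibitem{PST} J.~Pineiro, L.~Szpiro, and T.~J. Tucker. Mahler measure for dynamical systems on $\PP^1$ and intersection theory on a singular arithmetic surface. In \emph{Geometric Methods in Algebra and Number Theory}, Progr. Math. 235, Birkh\"auser, 2005, 219--250.

\bibitem{ATAEC} J.~H. Silverman. \emph{Advanced Topics in the Arithmetic of Elliptic Curves}. Springer, 1994.

\bibitem{AEC} J.~H. Silverman. \emph{The Arithmetic of Elliptic Curves}. Second edition, Springer, 2009.

\bibitem{Sutherland} A.~V. Sutherland. Constructing elliptic curves over finite fields with prescribed torsion. \emph{Math. Comp.} 81 (2012), 1131--1147.

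\end{thebibliography}

\end{document}
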